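\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QED}{\hfill$\Box$}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb{RP}}}

\begin{document}
\title[The Optimal Dimension for Neighborly Embeddings]
{Circle Orbits and the Optimal Dimension for Neighborly Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that every $n$-dimensional separable metric space embeds in $\R^{2k(n+1)}$
 so that any $k$ of its points are exactly the points where some hyperplane supports it,
 and that this dimension is optimal for all $k$ and $n$.
 This gives the sharp leading term $2kn$ in Perles's problem on neighborly manifolds,
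 both for the worst $n$-manifold and, when $n$ is a power of two, for $\R^n$ itself.
\end{abstract}

\maketitle

\section*{Introduction}

Any $k$ points on the trigonometric moment curve in $\R^{2k}$ are the vertices of a face
of its convex hull~\cite{Ca}.
Finite subsets of this curve give the cyclic polytopes, which are the standard examples of
neighborly polytopes~\cite{Gale}.
Much less is known when the curve is replaced by a space of higher dimension.
We find the least ambient dimension in which every $n$-dimensional space can be given this
property.

An embedding of a space in $\R^N$ is \emph{$k$-neighborly} if, for any $k$ of its points,
some hyperplane contains those points and has all other points of the space strictly on
one side.
Perles asked for the least $N$ for which an $n$-dimensional manifold has such an
embedding.
The question has been studied in two forms.
Kalai and Wigderson~\cite{KW} consider the least dimension $d(k,n)$ that suffices for some
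$n$-manifold.
Vassiliev~\cite{Va} considers the least dimension that suffices for every connected
$n$-manifold.
We write $\delta(k,n)$ for the latter number, with embeddings taken to be topological.
The best upper bound in the literature is $d(k,n)\leq 2k(k-1)n$, from~\cite{KW}.
Our main theorem applies to all spaces of dimension $n$, and in that generality it is
exact.\medskip

\noindent{\bf Theorem~\ref{T:main}.}
{\it
 Let $k,n\geq 1$.
 Every separable metric space of dimension at most $n$ has a $k$-neighborly embedding in
 $\R^{2k(n+1)}$.
 For a compact polyhedron the embedding may be chosen to be bi-Lipschitz.
 Some compact $n$-dimensional polyhedron has no $k$-neighborly embedding in
 $\R^{2k(n+1)-1}$.}\medskip

Write $\alpha(m)$ for the number of ones in the binary expansion of $m$.
Together with topological lower bounds, the theorem gives
\begin{align*}
  2kn-k(\alpha(n)-1)\ &\leq\ \delta(k,n)\ \leq\ 2kn+2k
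      &&\mbox{for all $k$ and $n$,}\\
  2kn-(n-1)\alpha(k)\ &\leq\ d(k,n)\ \leq\ 2kn+2k
      &&\mbox{when $n$ is a power of two.}
\end{align*}
Thus $\delta(k,n)\sim 2kn$ as $n\to\infty$, uniformly in $k$, and $d(k,n)\sim 2kn$ as
$k,n\to\infty$ with $n$ a power of two.
The upper bound on $d(k,n)$ holds for every $n$, and it is smaller than that of~\cite{KW}
whenever $k\geq 3$ and $n\geq 2$.

We do not find the exact value of $d(k,n)$, and for general $n$ we locate it only to
within a factor of two.
We also make no claim about smooth embeddings.

Our construction has parallels in the study of convex hulls of orbits by Longinetti, Sgheri, and
Sottile~\cite{LSS}.
They use that a supporting hyperplane contains the tangent spaces to the orbit at the
points where it touches.
They reduce the faces that interest them to convex hulls of orbits of the circle group,
and they count the vertices needed in such a face by trading vertices between two circle
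orbits while keeping the total fixed.
We argue by induction.
We place the vertices of a simplicial complex on a circle orbit, retain the tangent vector
at each vertex, and hold one more point of the orbit in reserve.
We then add infinitely many vertices, each very near the barycenter of a simplex.
Supporting functions survive each step because a new vertex of a face can be traded either
for an old vertex or for two orders of contact at the reserved point.
The device of adding a vertex very near a face while preserving neighborliness goes back
to the sewing construction of Shemer~\cite{Sh}, extended by Padrol~\cite{Pa}.

Section~\ref{S:problem} reviews what is known about Perles's problem.
Section~\ref{S:tools} collects facts about circle orbits and simplicial complexes, and
Section~\ref{S:framed} introduces the structure carried through the induction.
In Section~\ref{S:One} we add one vertex.
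In Section~\ref{S:Many} we pass to the limit and prove the lower bounds.

%
\section{Neighborly embeddings}\label{S:problem}
%

We use the following form of the definition.
A topological embedding $f\colon X\to\R^N$ is \emph{$k$-neighborly} if for every
$S\subset X$ with $1\leq |S|\leq k$ there is an affine function $L$ on $\R^N$ with
 \begin{equation}\label{Eq:neighborly}
   L(f(x))=0\quad\mbox{for }x\in S
   \qquad\mbox{and}\qquad
   L(f(x))>0\quad\mbox{for }x\in X\setminus S\,.
 \end{equation}
When $X$ is infinite it is equivalent to ask this only for $|S|=k$, as a smaller set is
the intersection of two sets of size $k$, and we may add their functions.
Condition~\eqref{Eq:neighborly} says that $f(S)$ spans an \emph{exposed} face of the
convex hull of $f(X)$, which is stronger than spanning an extreme subset.
The property passes to subspaces, so $d(k,n)$ is the least $N$ for which $\R^n$ has a
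$k$-neighborly embedding in $\R^N$, and $d(k,n)\leq\delta(k,n)$.

The faces spanned by $k$ points of an $n$-manifold form a $kn$-dimensional family of
$(k{-}1)$-simplices with disjoint interiors, all in the boundary of the convex hull.
Counting dimensions gives the lower bound in the estimate
 \begin{equation}\label{Eq:KW}
    k(n+1)\ \leq\ d(k,n)\ \leq\ 2k(k-1)n\qquad(k\geq 2)
 \end{equation}
of~\cite{KW}.
Leroux and Rademacher~\cite{LR} discuss the difficulty of improving~\eqref{Eq:KW} and
study a variant in which only generic sets of points must span faces.
Vassiliev~\cite{Va} obtained lower bounds of size about $2kn-n$ for smooth embeddings that
satisfy a stability condition.

Our lower bounds all come from a weaker, linear, property.
A continuous map to a vector space is \emph{$r$-regular} if it sends any $r$ distinct
points to linearly independent vectors.
The next observation is a standard form of Radon's argument.

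\begin{lemma}\label{L:regular}
 If $f\colon X\to\R^N$ is $k$-neighborly, then $\widetilde{f}:=(1,f)\colon X\to\R^{N+1}$ is
 $(2k{+}1)$-regular.
\end{lemma}

\noindent{\it Proof.}
 Suppose that $\sum_i c_i\widetilde{f}(x_i)=0$ is a nontrivial relation among $2k+1$
 distinct points.
 As $\sum_i c_i=0$, both signs occur.
 Negating if necessary, the set $S$ of points with $c_i<0$ has at most $k$ elements.
 If $L$ is as in~\eqref{Eq:neighborly}, then $0=\sum_i c_iL(f(x_i))>0$, which is absurd.
\QED\smallskip

\begin{proposition}[Chisholm~\cite{Ch}]\label{P:Chisholm}
 If $n$ is a power of two and there is an $r$-regular map $\R^n\to\R^m$, then
 $m\geq n(r-\alpha(r))+\alpha(r)$.
\end{proposition}

The same bound was announced for all $n$ in~\cite{BLZ}, but that proof was later found to
have a gap.
The corrected bounds in~\cite{BCCLZ} are weaker for some $n$, and we use only Chisholm's
case.

%
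\section{Circle orbits and towers of complexes}\label{S:tools}
%

We first recall the convex geometry of one orbit of the circle group, then describe two
operations on simplicial complexes, and finally show that these operations produce every
$n$-dimensional compactum.
From now on $k,n\geq 1$ are fixed and
\[
   q\ :=\ k(n+1)\,.
\]

\subsection{An orbit of the circle group}

Let $V:=U_0\oplus U_1\oplus\dotsb\oplus U_q\simeq\R^{2q+1}$, where $U_0$ is the trivial
representation of $SO(2)$, and the rotation through $\theta$ acts on $U_j=\R^2$ as the
rotation through $j\theta$.
We give $V$ and its dual the Euclidean norm.
The curve
\[
   \gamma(\theta)\ :=\ (1,\,\cos\theta,\,\sin\theta,\,\dotsc,\,\cos q\theta,\,\sin q\theta)
\]
is an orbit in $V$.
For $q=2$ its convex hull is the body that underlies the faces
in~\cite[Section~5.2]{LSS}.
The map $L\mapsto L\circ\gamma$ identifies linear functions on $V$ with trigonometric
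polynomials of degree at most $q$.

\begin{lemma}\label{L:Hermite}
 Let $\theta_1,\dotsc,\theta_r$ be distinct modulo $2\pi$, and let $m_1,\dotsc,m_r$ be
 non-negative integers with sum at most $2q+1$.
 Then the derivatives $\gamma^{(j)}(\theta_i)$ with $0\leq j<m_i$ are linearly
 independent.
\end{lemma}

\noindent{\it Proof.}
 Increasing $m_1$, we may assume that the sum is $2q+1$.
 A linear function vanishing on these vectors is a trigonometric polynomial of degree at
 most $q$ with $2q+1$ zeros, counted with multiplicity, and so it is zero.
 Thus these $2q+1$ vectors span $V$.
\QED

\subsection{Moves and towers}

A \emph{complex} $K$ will be a finite simplicial complex all of whose maximal simplices,
called \emph{facets}, have $n+1$ vertices.
We identify a simplex with its set of vertices, and write $\sigma-c+v$ for
$(\sigma\setminus\{c\})\cup\{v\}$.
A point $x$ of the polyhedron $|K|$ is given by its barycentric coordinates
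$\lambda_a(x)$, and these coordinates give $|K|$ a Euclidean metric.

Let $A$ be a nonempty simplex of $K$ and $v$ a new vertex.
The \emph{move at $A$} produces a complex $K'$ whose vertices are $v$ and the vertices of
$K$.
The facets of $K'$ that contain $v$ are the sets
 \begin{equation}\label{Eq:new_facets}
    \sigma-c+v\,,\qquad
    \mbox{where $\sigma$ is a facet of $K$ and }c\in A\subset\sigma\,.
 \end{equation}
If $|A|\geq 2$, the remaining facets of $K'$ are the facets of $K$ that do not contain $A$.
This is the \emph{stellar subdivision} at $A$.
If $A=\{a\}$, the remaining facets of $K'$ are all the facets of $K$.
We call this \emph{doubling} the vertex $a$.

The \emph{parent} of the facet~\eqref{Eq:new_facets} is $\sigma$, and a facet of $K'$ that
does not contain $v$ is its own parent.
Let $\pi\colon|K'|\to|K|$ be the map which is affine on simplices, fixes the old vertices,
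and sends $v$ to the barycenter of $A$.
It maps each facet into its parent, and it is a homeomorphism when the move is a
subdivision.

A \emph{tower} is a sequence $K_0,K_1,\dotsc$ of complexes, each obtained from the
preceding one by a move.
Its \emph{limit} is the compact metrizable space
\[
   \Omega\ :=\ \bigl\{(x_0,x_1,\dotsc)\mid x_i\in|K_i|\mbox{ and }\pi(x_{i+1})=x_i\bigr\}\,.
\]
The tower is \emph{fine} if, for each $i$, the largest diameter of the image in $|K_i|$ of
a facet of $K_j$ tends to $0$ as $j\to\infty$.
Barycentric subdivision is a sequence of stellar subdivisions, taken in order of
decreasing dimension.
It multiplies this largest diameter by at most $n/(n+1)$, and no move increases it.
A tower that includes infinitely many barycentric subdivisions is therefore fine.

\subsection{Compacta in limits of towers}

We use two classical theorems of Hurewicz.
A separable metric space of dimension at most $n$ embeds in a compact metric space of
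dimension at most $n$~\cite[Theorem~1.7.2]{En}.
A compact metric space of dimension at most $n$ has a continuous map to the $n$-simplex
which is \emph{light}, meaning that its fibers are totally disconnected~\cite{Hu}.

\begin{lemma}\label{L:compacta}
 Every compact metric space $X$ of dimension at most $n$ embeds in the limit of a fine
 tower.
\end{lemma}

\noindent{\it Proof.}
 Let $K$ be a complex, $\varphi\colon X\to|K|$ a light map, and $\epsilon>0$.
 We claim that after finitely many moves, including at least one barycentric subdivision,
 $\varphi$ lifts through the maps $\pi$ to a map whose fibers have diameter less than
 $\epsilon$.

 A fiber of $\varphi$ is compact and totally disconnected, so it is covered by finitely
 many disjoint open subsets of $X$ of diameter less than $\epsilon$.
 As $X$ is compact, these sets also cover the preimage of a neighborhood of that point of
 $|K|$.
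 By Lebesgue's number lemma, after enough barycentric subdivisions each set
\[
   O_a\ :=\ \{x\in X\mid \lambda_a(\varphi(x))>0\}\,,\qquad a\mbox{ a vertex,}
\]
 is a finite disjoint union of open sets of diameter less than $\epsilon$.

 Suppose that $O_a=O'\sqcup O''$ with $O'$ and $O''$ open.
 Double $a$, with new vertex $v$, and lift $\varphi$ by moving the coordinate
 $\lambda_a(\varphi(x))$ from $a$ to $v$ when $x\in O''$.
 This lift takes values in $|K'|$.
 It is continuous, as $O'$ and $O''$ are open and $\lambda_a\circ\varphi$ vanishes outside
 their union.
 It replaces $O_a$ by the two sets $O'$ and $O''$, and changes no other set $O_b$.
 After finitely many doublings every $O_a$ has diameter less than $\epsilon$.
 Each fiber lies in some $O_a$, and so the claim follows.

 A lift of a light map is light.
 Begin with a light map from $X$ to the $n$-simplex and apply the claim repeatedly with
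 $\epsilon=1,\frac12,\frac13,\dotsc$.
 We obtain a fine tower and a continuous injection of $X$ into its limit.
\QED

%
\section{Framed complexes}\label{S:framed}
%

We reserve the point $\gamma(0)$ of the orbit and write $z_j:=\gamma^{(j)}(0)$.
A \emph{selection} in a complex $K$ is a pair $(F,h)$, where the set of vertices $F$ is a
(possibly empty) union of facets, $h\geq 0$ is an integer, and
\[
   |F|+h\ \leq\ q\,.
\]
If $F$ is a union of at most $k$ facets, then $(F,0)$ is a selection.

Suppose that each vertex $a$ is given a \emph{position} $p_a\in V$ and a \emph{tangent}
$t_a\in V$.
To a selection we associate the list of $2|F|+2h$ vectors
\[
   C(F,h)\ :=\ \bigl(\,p_a,\ t_a\ \ (a\in F)\,,\quad z_0,\dotsc,z_{2h-1}\,\bigr)\,.
\]
A \emph{framing} of $K$ consists of such positions and tangents, together with a linear
function $L_{F,h}$ on $V$ for each selection, such that
\begin{enumerate}
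 \item[(F1)] the list $C(F,h)$ is linearly independent,
 \item[(F2)] $L_{F,h}$ vanishes on $C(F,h)$, and
 \item[(F3)] $L_{F,h}(z_{2h})>0$, and $L_{F,h}(p_a)>0$ for every vertex $a\notin F$.
\end{enumerate}

\begin{lemma}\label{L:start}
 Every complex has a framing in which the positions are distinct points of the orbit
 $\gamma$.
\end{lemma}

\noindent{\it Proof.}
 Choose distinct angles $\theta_a\in(0,2\pi)$, and set $p_a:=\gamma(\theta_a)$ and
 $t_a:=\gamma'(\theta_a)$.
 Lemma~\ref{L:Hermite} gives (F1).
 Define $L_{F,h}$ by
\[
   L_{F,h}(\gamma(\theta))\ =\
    (1-\cos\theta)^h\prod_{a\in F}\bigl(1-\cos(\theta-\theta_a)\bigr)\,.
\]
 This trigonometric polynomial has degree at most $q$ and is non-negative.
 It has a double zero at $\theta_a$ for $a\in F$, vanishes to order exactly $2h$ at $0$,
 and has no other zeros.
 This gives (F2) and (F3).
\QED\smallskip

Two orders of contact at the reserved point can be exchanged for two nearby points of the
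orbit.

\begin{lemma}\label{L:split}
 Let $K$ be a framed complex and $\rho>0$.
 For all sufficiently small $\tau>0$, the points $y:=\gamma(\tau)$ and $w:=\gamma(2\tau)$
 have the following properties.
 \begin{enumerate}
  \item[(a)] For every selection $(F,h)$, we have $L_{F,h}(y)>0$ and $L_{F,h}(w)>0$.
  \item[(b)] If $(F,h{+}1)$ is a selection, then the list $C(F,h),y,w$ is linearly
   independent.
   Moreover, some linear function $L$ vanishes on this list and satisfies
   $\|L-L_{F,h+1}\|\leq\rho$, $L(z_{2h})>0$, and $L(p_a)>0$ for all $a\notin F$.
 \end{enumerate}
\end{lemma}

\noindent{\it Proof.}
 There are finitely many selections, so we may consider them one at a time.
 The first nonzero Taylor coefficient of $L_{F,h}\circ\gamma$ at $0$ is positive, which
 gives (a).

 For (b), observe that $C(F,h{+}1)$ consists of $C(F,h)$, $z_{2h}$, and $z_{2h+1}$.
 By (F1) there are linear functions $L_0$ and $L_1$ vanishing on $C(F,h)$ with
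\[
   L_0(\gamma(\theta))=\theta^{2h}\bigl(1+O(\theta^2)\bigr)
   \qquad\mbox{and}\qquad
   L_1(\gamma(\theta))=\theta^{2h}\bigl(\theta+O(\theta^2)\bigr)\,.
\]
 By (F2) and (F3),
 $L_{F,h+1}(\gamma(\theta))=\theta^{2h}\bigl(c\,\theta^2+O(\theta^3)\bigr)$ for some $c>0$.
 Set $L:=L_{F,h+1}+\xi L_0+\eta L_1$.
 After dividing by $\tau^{2h}$ and $(2\tau)^{2h}$, the equations $L(y)=L(w)=0$ read
\[
   \left(\begin{matrix}1+O(\tau^2)&\tau+O(\tau^2)\\
                       1+O(\tau^2)&2\tau+O(\tau^2)\end{matrix}\right)
   \left(\begin{matrix}\xi\\\eta\end{matrix}\right)\ =\
   -\left(\begin{matrix}c\tau^2+O(\tau^3)\\4c\tau^2+O(\tau^3)\end{matrix}\right)\,.
\]
 The determinant is $\tau+O(\tau^2)$, which is nonzero for small $\tau>0$.
 Since $L_0$ and $L_1$ vanish on $C(F,h)$, the vectors $y$ and $w$ are independent modulo
 its span.
 By Cramer's rule, $\xi=2c\tau^2+O(\tau^3)$ and $\eta=-3c\tau+O(\tau^2)$.
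 Hence $L(z_{2h})=(2h)!\,\xi>0$ for small $\tau$.
 Also $L\to L_{F,h+1}$ as $\tau\to0$, which gives the remaining inequalities.
\QED

%
\section{One new vertex}\label{S:One}
%

Let $K'$ be obtained from $K$ by the move at $A$, with new vertex $v$.
By~\eqref{Eq:new_facets}, a facet of $K'$ that contains $v$ contains all but one vertex of
$A$.
Thus a selection $(F',h)$ in $K'$ has one of three types, and we define its \emph{parent}
accordingly.
\begin{enumerate}
 \item[(I)] If $v\notin F'$, the parent is $(F',h)$.
 \item[(II)] If $v\in F'$ and exactly one vertex $c$ of $A$ is not in $F'$, the parent is
   $(F'-v+c,\,h)$.
 \item[(III)] If $v\in F'$ and $A\subset F'$, the parent is $(F'\setminus\{v\},\,h+1)$.
\end{enumerate}
Write $F'$ as a union of facets of $K'$.
In each case, the union of their parents is the first entry of the parent of $(F',h)$.
The sum $|F'|+h$ is also unchanged on passing to the parent.
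The parent is therefore a selection in $K$.

The position of $v$ will be near the barycenter
$\overline{p}_A:=\frac{1}{|A|}\sum_{a\in A}p_a$, and it must meet two opposite demands.
If $A$ is selected and $v$ is not, then $v$ must lie above a hyperplane through $A$.
If $v$ is selected in place of a vertex of $A$, then $v$ must protrude beyond $A$.
A very small displacement towards the orbit meets the first demand, and a larger
displacement along the tangents meets the second.

\begin{theorem}\label{T:step}
 Suppose that $K$ is framed and $\rho>0$.
 Then $K'$ has a framing in which the old vertices keep their positions and tangents,
 $\|p_v-\overline{p}_A\|\leq\rho$, and the linear function of each selection is within
 distance $\rho$ of the linear function of its parent.
\end{theorem}

\noindent{\it Proof.}
 Fix $y$ and $w$ as in Lemma~\ref{L:split}.
 For $\epsilon>0$, set
 \begin{equation}\label{Eq:new_vertex}
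   p_v\ :=\ \overline{p}_A+\epsilon\sum_{a\in A}t_a+\epsilon^3y
   \qquad\mbox{and}\qquad
   t_v\ :=\ \sum_{a\in A}t_a+\epsilon\, w\,.
 \end{equation}
 Then $p_v\to\overline{p}_A$ as $\epsilon\to0$.
 As $K'$ has finitely many selections, it suffices to fix one of them, $(F',h)$, and to
 find a suitable function for all sufficiently small $\epsilon$.\smallskip

 \emph{Type} (I).
 The list $C(F',h)$ is the same as in $K$, and we keep the function $L:=L_{F',h}$.
 Only the inequality $L(p_v)>0$ needs to be checked.
 If $A\not\subset F'$, then $L(\overline{p}_A)>0$, so this holds for small $\epsilon$.
 If $A\subset F'$, then $L$ vanishes on $p_a$ and $t_a$ for all $a\in A$, and
 $L(p_v)=\epsilon^3L(y)>0$ by Lemma~\ref{L:split}(a).\smallskip

 \emph{Type} (II).
 Let $F:=F'-v+c$ and $L:=L_{F,h}$.
 Let $D$ be the list obtained from $C(F,h)$ by deleting $p_c$ and $t_c$, so that $C(F',h)$
 is $D,p_v,t_v$.
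 By (F1) there are linear functions $P$ and $T$ vanishing on $D$ with
\[
   P(p_c)=T(t_c)=1\qquad\mbox{and}\qquad P(t_c)=T(p_c)=0\,.
\]
 Set $L':=L+\xi P+\eta T$, which vanishes on $D$.
 The list $D$ contains $p_a$ and $t_a$ for every $a\in A$ other than $c$, so the equations
 $L'(p_v)=L'(t_v)=0$ read
 \begin{equation}\label{Eq:system}
   \left(\begin{matrix}\frac{1}{|A|}+\epsilon^3P(y)&\ \epsilon+\epsilon^3T(y)\\[3pt]
                       \epsilon P(w)&\ 1+\epsilon T(w)\end{matrix}\right)
   \left(\begin{matrix}\xi\\\eta\end{matrix}\right)\ =\
   -\left(\begin{matrix}\epsilon^3L(y)\\\epsilon L(w)\end{matrix}\right)\,.
 \end{equation}
 This matrix records the values of $P$ and $T$ on $p_v$ and $t_v$, and it tends to an
 invertible diagonal matrix as $\epsilon\to0$.
 Hence $C(F',h)$ is independent for small $\epsilon$, and~\eqref{Eq:system} has a unique
 solution, with $\xi,\eta=O(\epsilon)$.
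 Its second row and then its first row give
\[
    \eta\ =\ -\epsilon L(w)+O(\epsilon^2)
    \qquad\mbox{and}\qquad
    \xi\ =\ |A|\,\epsilon^2L(w)+O(\epsilon^3)\,.
\]
 As $L(w)>0$ by Lemma~\ref{L:split}(a), we have $L'(p_c)=\xi>0$ for small $\epsilon$.
 The other inequalities in (F3) concern $z_{2h}$ and the vertices of $K$ outside $F$.
 They hold for $L$, and so they hold for $L'$ when $\epsilon$ is small, since
 $L'\to L$.\smallskip

 \emph{Type} (III).
 Let $F:=F'\setminus\{v\}$, so that the parent is $(F,h{+}1)$.
 Since $A\subset F$, we have $p_v\equiv\epsilon^3y$ and $t_v\equiv\epsilon w$ modulo the
 span of $C(F,h)$.
 Thus $C(F',h)$ has the same length and the same span as the list $C(F,h),y,w$.
 The vertices of $K'$ outside $F'$ are the vertices of $K$ outside $F$.
 Lemma~\ref{L:split}(b) therefore gives (F1) and a function with the required properties.
\QED

%
\section{Infinitely many new vertices}\label{S:Many}
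%

A framing gives supporting hyperplanes for unions of $k$ facets.
We now shrink these facets to points while keeping control of the hyperplanes.

\begin{theorem}\label{T:main}
 Let $k,n\geq 1$.
 Every separable metric space of dimension at most $n$ has a $k$-neighborly embedding in
 $\R^{2k(n+1)}$.
 For a compact polyhedron the embedding may be chosen to be bi-Lipschitz.
 Some compact $n$-dimensional polyhedron has no $k$-neighborly embedding in
 $\R^{2k(n+1)-1}$.
\end{theorem}

\begin{cor}\label{C:Perles}
 For all $k,n\geq1$ we have $d(k,n)\leq\delta(k,n)\leq 2k(n+1)$ and
\[
    \delta(k,n)\ \geq\ k\bigl(2n+1-\alpha(n)\bigr)\,.
\]
 If $n$ is a power of two, then $d(k,n)\geq 2kn-(n-1)\alpha(k)$.
\end{cor}

\begin{remark}
 The image of a $1$-neighborly embedding in $\R^{2n+2}$ lies in the boundary of a convex
 body, and every subset of the round sphere $S^{2n+1}$ is $1$-neighborly.
 For $k=1$, Theorem~\ref{T:main} thus amounts to the Menger--N\"obeling embedding theorem
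 together with its sharpness, due to van Kampen and Flores.
\end{remark}

We prove the existence statements first and the lower bounds afterwards.

\subsection{The limit of a framed tower}

\begin{proposition}\label{P:limit}
 The limit $\Omega$ of a fine tower $K_0,K_1,\dotsc$ has a $k$-neighborly embedding in
 $\R^{2q}$.
 If every move is a subdivision, so that $\Omega=|K_0|$, then the embedding may be chosen
 to be bi-Lipschitz.
\end{proposition}

\noindent{\it Proof.}
 Frame $K_0$ using Lemma~\ref{L:start}.
 We frame the other complexes inductively.
 When $K_i$ has been framed, define
\[
   f_i\ \colon\ \Omega\ \longrightarrow\ V\,,\qquad
   f_i(x)\ :=\ \sum_a\lambda_a(x_i)\,p_a\,,
\]
 the sum being over the vertices of $K_i$.
 Let $m_i>0$ be the least of the numbers $L_{F,h}(p_a)$, where $(F,h)$ is a selection in
 $K_i$ and $a\notin F$.
 Set $e_i:=2^{-i-2}\min\{1,m_0,\dotsc,m_i\}$, so that
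 \begin{equation}\label{Eq:tails}
    \sum_{j\geq 0}e_j\ \leq\ \frac12
    \qquad\mbox{and}\qquad
    \sum_{j\geq i}e_j\ \leq\ \frac{m_i}{2}\quad\mbox{for every }i\,.
 \end{equation}
 Now frame $K_{i+1}$ using Theorem~\ref{T:step}, with some $\rho=\rho_i\leq e_i$.
 If the move is at $A$ and has new vertex $v$, then
 \begin{equation}\label{Eq:difference}
   f_{i+1}(x)-f_i(x)\ =\ \lambda_v(x_{i+1})\,\bigl(p_v-\overline{p}_A\bigr)\,,
 \end{equation}
 and this has norm at most $\rho_i$.
 The map $f_i$ is bounded and $K_i$ has finitely many selections.
 We may therefore take $\rho_i$ so small that
 \begin{equation}\label{Eq:close}
    \bigl|L'(f_{i+1}(x))-L(f_i(x))\bigr|\ \leq\ e_i\qquad\mbox{for all }x\in\Omega\,,
 \end{equation}
 whenever $L'$ is the function of a selection in $K_{i+1}$ and $L$ is the function of its
 parent.
 The maps $f_i$ converge uniformly to a continuous map $f\colon\Omega\to V$ with
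 $\|f-f_0\|\leq\frac12$.\smallskip

 Let $x\in\Omega$.
 The parent of a facet containing $x_{i+1}$ contains $x_i$.
 By K\"onig's lemma we may choose facets $\sigma_i(x)$ of $K_i$ containing $x_i$ so that
 $\sigma_i(x)$ is the parent of $\sigma_{i+1}(x)$ for all $i$.
 If $x\neq x'$, then $x_i\neq x'_i$ for some $i$.
 As the tower is fine, the images of $\sigma_j(x)$ and $\sigma_j(x')$ in $|K_i|$ shrink to
 $x_i$ and $x'_i$.
 Thus $\sigma_j(x)$ and $\sigma_j(x')$ have no common vertex for all large $j$.

 Let $S\subset\Omega$ with $1\leq|S|\leq k$, and set $F_i:=\bigcup_{s\in S}\sigma_i(s)$.
 Then $(F_i,0)$ is a selection in $K_i$, and we write $L_i$ for its function.
 Choose $i_0$ so that the facets $\sigma_i(s)$ for $s\in S$ are pairwise disjoint whenever
 $i\geq i_0$.
 We claim that $(F_i,0)$ is the parent of $(F_{i+1},0)$ for $i\geq i_0$.
 Let $v$ be the new vertex of $K_{i+1}$.
 If $v\notin F_{i+1}$, then each $\sigma_{i+1}(s)$ is its own parent and $F_{i+1}=F_i$.
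 Otherwise, $\sigma_{i+1}(s)=\sigma_i(s)-c+v$ for exactly one $s\in S$, and the facets of
 the other points of $S$ are unchanged.
 Those facets do not contain $c$, by disjointness.
 Thus $(F_{i+1},0)$ has type (II) and $F_i=F_{i+1}-v+c$, which proves the claim.

 It follows that $\|L_{i+1}-L_i\|\leq e_i$ for $i\geq i_0$, and so the $L_i$ converge to a
 linear function $L$.
 If $s\in S$, then $L_i(f_i(s))=0$ for all $i$, and so $L(f(s))=0$.
 If $x\notin S$, choose $i\geq i_0$ so that $\sigma_i(x)$ has no vertex in $F_i$.
 Then $L_i(f_i(x))\geq m_i$, and by~\eqref{Eq:close} and~\eqref{Eq:tails},
\[
    L(f(x))\ \geq\ m_i-\sum_{j\geq i}e_j\ \geq\ \frac{m_i}{2}\ >\ 0\,.
\]

 Let $\ell$ be the first coordinate on $V$.
 Since $\ell\circ f_0=1$, we have $\ell\circ f\geq\frac12$.
 The map $g:=f/(\ell\circ f)$ takes values in the affine hyperplane $\{\ell=1\}$, which has
 dimension $2q$.
 The restriction of $L$ to this hyperplane satisfies~\eqref{Eq:neighborly} for $g$ and $S$.
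 Taking $S$ to be a single point shows that $g$ is injective.
 As $\Omega$ is compact, $g$ is a $k$-neighborly embedding.\smallskip

 Finally, suppose that every move is a subdivision.
 The function $\lambda_v$ in~\eqref{Eq:difference} is then piecewise linear on $|K_0|$,
 hence Lipschitz, and it does not depend on $\rho_i$.
 By decreasing the $\rho_i$ we may make both the supremum norm and the Lipschitz constant
 of $u:=f-f_0$ as small as we like.
 The same is then true of
\[
    g-f_0\ =\ \frac{u-(\ell\circ u)\,f_0}{1+\ell\circ u}\ .
\]
 Two facets of $K_0$ have at most $2n+2\leq 2q$ vertices in all, and their positions are
 independent by Lemma~\ref{L:Hermite}.
 Thus $f_0$ is a piecewise linear embedding of a compact polyhedron, and so it is
 bi-Lipschitz.
 A perturbation of $f_0$ by a map with sufficiently small Lipschitz constant is again
 bi-Lipschitz.
\QED\smallskip

A separable metric space of dimension at most $n$ embeds in a compact one of dimension at
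most $n$, and hence in the limit of a fine tower, by Lemma~\ref{L:compacta}.
Proposition~\ref{P:limit} now gives the first statement of Theorem~\ref{T:main}.
A compact polyhedron of dimension at most $n$ lies in some $|K_0|$: triangulate it and add
new vertices to each maximal simplex that has fewer than $n+1$.
The tower of repeated barycentric subdivisions of $K_0$ gives the second statement.

\subsection{Lower bounds}

Both arguments below follow known patterns for regular maps.
The first is a form of the van Kampen--Flores argument (see~\cite{Ma}, and
Bogatyi~\cite{Bo} for regular maps of polyhedra).
The second uses dual Stiefel--Whitney classes, as Handel does in~\cite{Ha}.
We include the proofs in order to have the precise constants.

\begin{lemma}\label{L:Flores}
 Let $Y$ be the join of $n+1$ sets of three points, and let $X$ be the disjoint union of
 $k$ copies of $|Y|$ and a point $o$.
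 If $X$ has a $k$-neighborly embedding $f$ in $\R^N$, then $N\geq 2q$.
\end{lemma}

\noindent{\it Proof.}
 The vertices of $X$ other than $o$ are divided into $q$ triples.
 Let $E$ be the space of real functions on the vertices of $X$ whose sum over each triple
 is zero, so that $\dim E=2q+1$.
 Given $c\in E$, form $\overline{c}$ by subtracting from $c$, on each triple, the median of
 its three values there, and leaving $c(o)$ unchanged.
 The map $c\mapsto\overline{c}$ is continuous and odd, and $\overline{c}=0$ only if $c=0$.

 On each triple, $\overline{c}$ has at most one positive value and at most one negative
 value.
 Thus on the $i$th copy of $Y$ its positive and negative parts are supported on disjoint
 simplices.
 In barycentric coordinates they are $\mu_ix_i$ and $\nu_iy_i$, where $\mu_i,\nu_i\geq0$
 and $x_i,y_i$ are points of that copy, which are distinct if $\mu_i\nu_i\neq0$.
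 Set
\[
   \Phi(c)\ :=\ c(o)\widetilde{f}(o)\ +\
     \sum_{i=1}^k\bigl(\mu_i\widetilde{f}(x_i)-\nu_i\widetilde{f}(y_i)\bigr)\,,
\]
 omitting terms with coefficient zero.
 As $\widetilde{f}$ is bounded, $\Phi\colon E\to\R^{N+1}$ is continuous.
 It is odd, and by Lemma~\ref{L:regular} it vanishes only at $0$.
 The Borsuk--Ulam theorem gives $N+1\geq\dim E$.
\QED\smallskip

The polyhedron $X$ has dimension $n$, and so this completes the proof of
Theorem~\ref{T:main}.

\begin{lemma}\label{L:manifold}
 There is a closed connected smooth $n$-manifold $M$ such that every $k$-neighborly
 embedding $f\colon M\to\R^N$ has $N\geq k(2n+1-\alpha(n))$.
\end{lemma}

\noindent{\it Proof.}
 For $n=1$ take the circle.
 Lemma~\ref{L:regular} gives $N\geq 2k$, as required.

 Let $n\geq2$, and use cohomology with coefficients modulo $2$.
 Let $M_0$ be the product of the spaces $\RP^{m}$, where $m$ runs over the powers of two in
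 the binary expansion of $n$.
 For such $m$, the total dual Stiefel--Whitney class of $\RP^m$ is
 $(1+x)^{-m-1}=1+x+\dotsb+x^{m-1}$, see~\cite[\S4]{MS}.
 Thus $\overline{w}_j(M_0)\neq0$ for $j:=n-\alpha(n)$.
 Since $j<n$, this class remains nonzero on the complement $B$ of an open ball in $M_0$.
 Let $M$ be the connected sum of $k$ copies of $M_0$.
 It contains disjoint compact copies $B_1,\dotsc,B_k$ of $B$ and a point $o$ outside them.

 Let $P_i$ be the projectivized tangent bundle of $M$ over $B_i$, let $\Lambda_i$ be its
 tautological line bundle, and set $u_i:=w_1(\Lambda_i)$.
 The cohomology of $P_i$ is free over that of $B_i$ with basis $1,u_i,\dotsc,u_i^{n-1}$,
 subject to the relation $\sum_r w_r(B_i)u_i^{n-r}=0$.
 It follows that the coefficient of $u_i^{n-1}$ in $u_i^{n-1+j}$ is $\overline{w}_j(B_i)$,
 and so $u_i^{n-1+j}\neq0$.

 Give $M$ a Riemannian metric and fix a small $\epsilon>0$.
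 A point of $P_i$ is a pair $\pm\zeta$ of unit tangent vectors, and it determines the
 points $x_i^{\pm}:=\exp(\pm\epsilon\zeta)$ of $M$.
 For any point of $P:=P_1\times\dotsb\times P_k$, the $2k+1$ points $o$ and $x_i^\pm$ are
 distinct.
 By Lemma~\ref{L:regular}, the vectors
\[
    \widetilde{f}(o)\,,\qquad
    \widetilde{f}(x_i^+)+\widetilde{f}(x_i^-)\,,\qquad
    \widetilde{f}(x_i^+)-\widetilde{f}(x_i^-)\qquad(i=1,\dotsc,k)
\]
 span a subbundle of $P\times\R^{N+1}$.
 It is isomorphic to the sum of a trivial bundle of rank $k+1$ and the pullbacks of
 $\Lambda_1,\dotsc,\Lambda_k$.
 Its orthogonal complement has rank $N-2k$ and total Stiefel--Whitney class
 $\prod_i(1+u_i)^{-1}$.
 This class has the nonzero K\"unneth component $\prod_iu_i^{n-1+j}$.
 Hence $N-2k\geq k(n-1+j)$, which is the stated inequality.
\QED\smallskip

\noindent{\it Proof of Corollary~\ref{C:Perles}.}
 An $n$-manifold is a separable metric space of dimension $n$, so the upper bound follows
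 from Theorem~\ref{T:main}.
 The lower bound for $\delta(k,n)$ is Lemma~\ref{L:manifold}.
 Suppose that $n$ is a power of two and that $\R^n$ has a $k$-neighborly embedding in
 $\R^N$.
 Apply Lemma~\ref{L:regular} and Proposition~\ref{P:Chisholm} with $r=2k+1$.
 As $\alpha(2k+1)=\alpha(k)+1$, we obtain
 $N+1\geq n(2k-\alpha(k))+\alpha(k)+1$, that is, $N\geq 2kn-(n-1)\alpha(k)$.
\QED

\end{document}
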